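\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\mF}{\mathbb F}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mS}{\mathbb S}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\CP}{\mathbb CP^{\infty}}
\newcommand{\MU}{\mathit{MU}}
\newcommand{\MUP}{\mathit{MUP}}
\newcommand{\MW}{\mathit{MW}}
\newcommand{\MWP}{\mathit{MWP}}
\newcommand{\ku}{\mathit{ku}}
\newcommand{\ko}{\mathit{ko}}
\newcommand{\bu}{\mathit{bu}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\pic}{\mathrm{pic}}
\newcommand{\gl}{\mathrm{gl}_1}
\newcommand{\Sq}{\mathrm{Sq}}
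\newcommand{\Or}[1]{(\mathrm O_{#1})}
\newcommand{\Th}[1]{(\mathrm T_{#1})}
\newcommand{\ul}{\underline}
\newcommand{\xr}{\xrightarrow}

\begin{document}
\title{Optimal coherence for graded Thom isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiplicative graded Thom isomorphism of Sagave and Schlichtkrull requires an $E_\infty$ orientation of the coefficient ring. We determine for each $n$ how coherent an orientation must be to yield an isomorphism of $E_n$ algebras. For complex virtual bundles we then drop the assumption of a structured orientation. The isomorphism is $E_1$ for complex orientable, $E_3$ for even, and $E_6$ for even periodic commutative ring spectra, and none of these numbers can be raised. We also prove that the known $E_4$ and $E_6$ complex orientations of even and even periodic commutative ring spectra are best possible.
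\end{abstract}

\maketitle

\section{Introduction}
In its classical form, the Thom isomorphism identifies $R\wedge T(K)$ with $R\wedge K_+$ when $T(K)$ is the Thom spectrum of an $R$-oriented stable bundle on a space $K$. Lewis showed that this is an equivalence of $E_n$ algebras if the bundle and the orientation are $E_n$, see \cite[IX.7]{LMS} and \cite{ABG,AB}. For virtual bundles of varying dimension, the Thom spectrum is graded and the ring $R$ has to be replaced by a periodic ring spectrum. Sagave and Schlichtkrull \cite[Section~7]{SS} proved a multiplicative theorem of this kind under the hypothesis that $R$ is a commutative algebra over the degree zero part of the universal Thom spectrum. For complex bundles this asks for an $E_\infty$ map $\MU\to R$, and such maps are hard to construct. Our purpose is to find out exactly what remains of the theorem when this hypothesis is weakened or removed.

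Let $W$ be a grouplike $E_\infty$ space with an $E_\infty$ map to $BO\times\mZ$, or more generally to the Picard space $\Pic(\mS)$ of the sphere spectrum. We write $\Gamma$ for the image of the degree map $W\to\mZ$ and $W_{\{0\}}$ for its kernel. Let $R$ be a commutative, that is $E_\infty$, ring spectrum. By a \emph{periodic $E_n$ form} of $R$ we mean a $\Gamma$-graded $E_n$ $R$-algebra $P$ whose unit $R\to P_{\{0\}}$ and products $P_{\{a\}}\wedge_RP_{\{b\}}\to P_{\{a+b\}}$ are equivalences. For a space $K$ over $W$, the graded spectrum $P\bigtriangleup K$ has $m$th term $P_{\{m\}}\wedge (K_{\{m\}})_+$. We compare two conditions on $R$, for $1\le n\le\infty$.
\begin{itemize}
\item[$\Or n$] There is a map of $E_n$ ring spectra $T(W_{\{0\}})\to R$.
\item[$\Th n$] There are a periodic $E_n$ form $P$ and equivalences of graded $E_n$ $R$-algebras
\[
R\wedge T(K)\simeq P\bigtriangleup K,
\]
natural in $E_n$ spaces $K$ over $W$.
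\end{itemize}
In these terms, the $E_\infty$ graded Thom isomorphism of \cite{SS} is the implication $\Or\infty\Rightarrow\Th\infty$. It is the case $n=\infty$ of our first result.

\begin{theorem}\label{thm:A}
\begin{enumerate}[\upshape(i)]
\item Condition $\Th n$ holds if and only if $B^nW\to B^n\Pic(R)$ factors up to homotopy through the degree map $B^nW\to K(\Gamma,n)$. Moreover,
\[
\Or{n+1}\Longrightarrow\Th n\Longrightarrow\Or n .
\]
\item Let $n$ be finite. For $W=BO\times\mZ$, the implication $\Or n\Rightarrow\Th n$ holds for all $R$ if and only if $n=1$. For $W=BSO\times2\mZ$ and for $W=BU\times\mZ$, it holds for all $R$ if and only if $n\le2$.
\end{enumerate}
\end{theorem}

So, in contrast to Lewis' theorem, the graded isomorphism costs one degree of coherence, except for the smallest values of $n$.

\subsection{Thom isomorphisms without a structured orientation}
Now let $W=BU\times\mZ$, so that $\Or n$ asks for an $E_n$ map $\MU\to R$. We call $R$ \emph{even} if its odd homotopy groups vanish, and \emph{even periodic} if in addition $\pi_2R$ contains a unit of $\pi_*R$.

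\begin{theorem}\label{thm:B}
Let $W=BU\times\mZ$. The table gives the largest $n$ for which the indicated condition holds for every commutative ring spectrum in the indicated class.
\[
\begin{array}{l|c|c}
 & \text{graded Thom isomorphism }\Th n & \text{orientation }\Or n\\ \hline
\text{complex orientable} & 1 & 1\\
\text{even} & 3 & 4\\
\text{even periodic} & 6 & 6
\end{array}
\]
\end{theorem}

The main work lies in the upper bounds. For the last two rows they come from the following examples. Here $\MW$ and $\MWP$ are the Thom spectra over Wilson spaces introduced by Hahn--Raksit--Wilson \cite{HRW} and Quinn--Zhu \cite{QZ}. The first is even, the second is even periodic, and both have torsion free homotopy groups.

\begin{theorem}\label{thm:C}
Let $W=BU\times\mZ$.
\begin{enumerate}[\upshape(i)]
\item There is a commutative ring spectrum $R$, with $\pi_0R=\mZ$, $\pi_8R=\mZ/2$ and no other homotopy, for which $\Th4$ fails. In particular, there is no $E_5$ map $\MU\to R$.
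\item For every prime $p$, both $\Th4$ and $\Or5$ fail for $\MW_{(p)}$.
\item There is no map of $E_7$ ring spectra $\MU\to\MWP$.
\end{enumerate}
\end{theorem}

In particular, an even periodic commutative ring spectrum need not admit any structure of a commutative $\MU$-algebra.

\subsection{Relation to earlier work}
The orientations in the last two rows of the table are known. Chadwick and Mandell \cite{CM} observed that the obstructions to an $E_4$ map from $\MU$ to an even ring vanish. Quinn and Zhu \cite{QZ} construct such a map for every even commutative ring spectrum, and an $E_6$ map from $\MUP$ to every even periodic one. The latter gives $\Th6$ as well as $\Or6$. We recall the short arguments in Section~\ref{sec:positive}. The lower bound in the first row is a quick consequence of a classical stable splitting, and the proof of Theorem~\ref{thm:A}(i) is formal. The loss of one loop there is akin to that in Beardsley's relative Thom spectra \cite{Be}.

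We are not aware of earlier upper bounds for the classes in Theorem~\ref{thm:B}. The negative results of Johnson--Noel \cite{JN}, Carmeli--Luecke \cite{CL} and Sukarto \cite{Su} concern $p$-typical orientations, that of \cite{CM} concerns a particular self-map of $\MU$, and that of Hahn--Yuan \cite{HY} concerns maps out of Snaith's spectrum. For Theorem~\ref{thm:C} one has to exclude all orientations at once. We do so by evaluating derivations of $R$ on a hypothetical orientation.

\subsection{Organization}
Section~\ref{sec:graded} proves Theorem~\ref{thm:A}(i), and Section~\ref{sec:positive} proves the lower bounds in Theorem~\ref{thm:B}. Derivations are discussed in Section~\ref{sec:der}. We use them in Section~\ref{sec:two} to build ring spectra with two homotopy groups, which settle Theorem~\ref{thm:A}(ii), and in Section~\ref{sec:wilson} to analyze $\MW$ and $\MWP$. Appendix~\ref{app} contains the divisibility result for additive operations that is needed in the periodic case.

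\section{Graded Thom spectra and periodic forms}\label{sec:graded}
We work with $\infty$-categories and describe Thom spectra as colimits, following \cite{ABG,AB}. No use is made of the point-set model of \cite{SS}.

\subsection{Conventions}
For a spectrum $E$ we put $\ul E_m=\Omega^\infty\Sigma^mE$. We call $E$ \emph{$d$-connective} if $\pi_iE=0$ for $i<d$. A \emph{ring map} is an $E_\infty$ map unless we say otherwise. The connective spectra associated with $\Pic(R)$, $W$ and $W_{\{0\}}$ are denoted $\pic(R)$, $w$ and $w_0$, so that there is a cofiber sequence $w_0\to w\to H\Gamma$. For $n=\infty$, an $n$-fold delooping is to be read as the associated spectrum. Recall that $\tau_{\ge1}\pic(R)=\Sigma\gl R$.

The three examples in Theorem~\ref{thm:A} are given by $w=\ko$, by $w=\ko\times_{\tau_{\le1}\ko}\tau_{\le1}\ku$, and by $w=\ku$, each mapping to $\pic(\mS)$ by the $J$-homomorphism. In the last case $\Gamma=2\mZ$ and $w_0=\bu=\Sigma^2\ku$.

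We use the universal property of Thom ring spectra in the following form \cite[Theorem~3.5 and Lemma~3.15]{AB}. If $K$ is a grouplike $E_n$ space over $\Pic(\mS)$ and $R$ is commutative, then the space of $E_n$ ring maps from the Thom spectrum of $K$ to $R$ is naturally equivalent to the space of based null homotopies of $B^nK\to B^n\Pic(R)$.

\subsection{The criterion}
A $\Gamma$-graded $E_n$ $R$-algebra is a lax $E_n$ monoidal functor from the discrete group $\Gamma$ to $R$-modules. A periodic $E_n$ form is therefore the same as an $E_n$ map $\Gamma\to\Pic(R)$. Let $K$ be an $E_n$ space over $W$, and write $j_K\colon K\to\Pic(R)$ and $\deg\colon K\to\Gamma$ for the resulting $E_n$ maps. Restriction of lax $E_n$ monoidal functors along $\deg$ has a left adjoint $\deg_!$. This is the operadic left Kan extension \cite[Section~3.1.3]{HA}, which in degree $m$ takes the colimit over $K_{\{m\}}$. The graded algebras in $\Th n$ are
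\begin{equation}\label{eq:kan}
R\wedge T(K)=\deg_!(j_K),\qquad P\bigtriangleup K=\deg_!(P\circ\deg).
\end{equation}

\begin{proposition}\label{prop:criterion}
The following are equivalent.
\begin{enumerate}[\upshape(a)]
\item Condition $\Th n$ holds.
\item There is a map of graded $E_n$ $R$-algebras from $R\wedge T(W)$ to a periodic $E_n$ form.
\item The map $B^nW\to B^n\Pic(R)$ factors up to homotopy through $B^nW\to K(\Gamma,n)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Given (a), take $K=W$ and compose with the projection $P\bigtriangleup W\to P$ to get (b).

A map as in (b) is adjoint to an $E_n$ monoidal transformation $\alpha\colon j_W\to P\circ\deg$ of strong monoidal functors. If $x,y\in W$ are inverse in $\pi_0W$, then $\alpha_x\wedge_R\alpha_y$ is an equivalence. We can factor it as $(\alpha_x\wedge1)(1\wedge\alpha_y)$ and as $(1\wedge\alpha_y)(\alpha_x\wedge1)$. Since all the modules involved are invertible, $\alpha_x$ has a right and a left inverse. Hence $j_W\simeq P\circ\deg$ as $E_n$ maps, which is (c).

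Finally, such an equivalence restricts naturally to every $E_n$ space over $W$, and (a) follows from \eqref{eq:kan}.
\end{proof}

The proof shows that if $\Th n$ fails, then it fails already for the single space $K=W$, whichever periodic form is used.

\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
The first assertion is part of the proposition. Restricting (b) to degree zero shows that $\Th n$ implies $\Or n$.

Suppose that $\Or{n+1}$ holds with $n$ finite, and let $F$ be the fiber of $B^{n+1}W_{\{0\}}\to B^{n+1}\Pic(R)$. This map is null, so the canonical map $B^n\Pic(R)\to F$ has a retraction. The fiber of $B^{n+1}W_{\{0\}}\to B^{n+1}W$ is $K(\Gamma,n)$. Comparing the two fiber sequences gives a commutative square
\[
\begin{array}{ccc}
B^nW&\longrightarrow&K(\Gamma,n)\\
\downarrow&&\downarrow\\
B^n\Pic(R)&\longrightarrow&F,
\end{array}
\]
and composing with the retraction gives (c). For $n=\infty$, use the cofiber sequence $w_0\to w\to H\Gamma$.
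\end{proof}

\begin{lemma}\label{lem:section}
Condition $\Or1$ implies $\Th1$. If $W$ is $BU\times\mZ$ or $BSO\times2\mZ$, then $\Or2$ implies $\Th2$.
\end{lemma}
\begin{proof}
In these cases $B^nW\to K(\Gamma,n)$ has a section $s$. This is clear for $n=1$. For $n=2$ it is provided by $\CP\to BU=\ul\ku_2$, as in \cite[Remark~2.2]{HY}. Adding $s$ to the inclusion of the fiber gives an equivalence $B^nW_{\{0\}}\times K(\Gamma,n)\simeq B^nW$ over $K(\Gamma,n)$. The map to $B^n\Pic(R)$ is an H-map, and by $\Or n$ it is null on the first factor. It therefore factors through the second.
\end{proof}

\section{Orientations that exist automatically}\label{sec:positive}
In this section $W=BU\times\mZ$. We use the following instance of obstruction theory, to which we refer as the \emph{parity argument}. Let $Z$ be a simply connected space of finite type whose integral homology is free and concentrated in even degrees. Then $Z$ has a cell structure with only even cells, so every based map from $Z$ to a space with vanishing even homotopy groups is null. This applies to $\ul\ku_4=BSU$ and to $\ul\ku_6=BU\langle6\rangle$, see \cite{Si} and \cite[Section~4]{AHS}.

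\begin{proposition}\label{prop:positive}
Let $R$ be a commutative ring spectrum.
\begin{enumerate}[\upshape(i)]
\item If $R$ is complex orientable, then $\Or1$ and $\Th1$ hold.
\item If $R$ is even, then $\Or4$ and $\Th3$ hold.
\item If $R$ is even periodic, then $\Or6$ and $\Th6$ hold.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $\rho\colon\Sigma\CP\to SU=B(BU)$ be the reflection map, adjoint to the standard map $\CP\to BU$, and let $\bar\rho\colon\Omega^\infty\Sigma^\infty\Sigma\CP\to SU$ be its infinite loop extension. A complex orientation makes $\CP\to\Pic(R)$ null. Hence the composite of $\bar\rho$ with the infinite loop map $SU\to B\Pic(R)$ is null.

By the splitting of James and Miller \cite{Mi}, the map $\rho$ has a stable retraction. Its adjoint $r\colon SU\to\Omega^\infty\Sigma^\infty\Sigma\CP$ satisfies $\bar\rho r\rho\simeq\rho$. Since $\rho$ identifies the indecomposables of $H^*(SU;\mZ)$ with $\tilde H^*(\Sigma\CP;\mZ)$, the map $\bar\rho r$ is surjective, and hence bijective, on cohomology. It is thus an equivalence, and $SU\to B\Pic(R)$ is null. This is $\Or1$, and Lemma~\ref{lem:section} gives $\Th1$.

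(ii) The map $B^4BU=\ul\ku_6\to B^4\Pic(R)$ lifts to $B^5\mathrm{GL}_1R$, whose even homotopy groups vanish. The parity argument gives $\Or4$, as in \cite{CM,QZ}, and Theorem~\ref{thm:A}(i) gives $\Th3$.

(iii) Since $\Sigma^2R\simeq R$ as modules, the map $B^6W=\ul\ku_6\to B^6\Pic(R)$ is zero on $\pi_6$. It lifts to $B^7\mathrm{GL}_1R$ and is null by the parity argument, which recovers the theorem of \cite{QZ}. Theorem~\ref{thm:A}(i) gives $\Th6$ and $\Or6$.
\end{proof}

\section{Derivations on Thom spectra}\label{sec:der}
Let $X$ be a connective spectrum with a map to $\pic(\mS)$. We write $M(X)$ for the Thom spectrum of $\Omega^\infty X\to\Pic(\mS)$, viewed as an ungraded commutative ring spectrum. We say that $X$ is \emph{$R$-orientable} if $X\to\pic(R)$ is null, or equivalently if there is a ring map $M(X)\to R$.

\subsection{Test spectra}
By adjunction, $\Or n$ says that the spectrum $\Sigma^{-n}\Sigma^\infty B^nW_{\{0\}}$, with its canonical map to $w_0$, is $R$-orientable. The next lemma provides a test spectrum for $\Th n$.

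\begin{lemma}\label{lem:Y}
Let $n$ be finite and let $w_0$ be $d$-connective with $d\ge1$. The composite
\[
\Sigma^{-n-1}\Sigma^\infty K(\Gamma,n)\to\Sigma^{-1}H\Gamma\to w_0
\]
factors through a $d$-connective spectrum $Y_n\to w_0$ that is $R$-orientable whenever $R$ satisfies $\Th n$.
\end{lemma}
\begin{proof}
Let $Y_n$ be the fiber of $\Sigma^{-n}\Sigma^\infty B^nW\to\Sigma^{-n}\Sigma^\infty K(\Gamma,n)$. It is $d$-connective because $B^nW\to K(\Gamma,n)$ is $(n+d)$-connected. The counits map this fiber sequence to $w_0\to w\to H\Gamma$, which gives the factorization. If $\Th n$ holds, then $\Sigma^{-n}\Sigma^\infty B^nW\to\pic(R)$ factors through $\Sigma^{-n}\Sigma^\infty K(\Gamma,n)$ and so is null on $Y_n$.
\end{proof}

\subsection{The class of a derivation}
For a commutative ring spectrum $A$, let $\Phi(A)$ be the connective cover of the fiber of $\pic(\mS)\to\pic(A)$. The universal property says that ring maps $M(X)\to A$ correspond to maps $X\to\Phi(A)$ over $\pic(\mS)$. In particular there is a tautological map $\tau\colon X\to\Phi(M(X))$. For $i>0$ we have an exact sequence
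\begin{equation}\label{eq:exact}
\pi_iA=\pi_i\gl A\to\pi_i\Phi(A)\to\pi_i\pic(\mS).
\end{equation}

Let $N$ be an $A$-module and $A\oplus N$ the trivial square-zero extension. A \emph{derivation} $D\colon A\to N$ is a section of the ring map $A\oplus N\to A$. If $N$ is restricted along a ring map $A\to B$, this is the same as a lift of that map to $B\oplus N$. The induced map $D_*\colon\pi_*A\to\pi_*N$ satisfies the Leibniz rule.

The fiber of $\gl(A\oplus N)\to\gl A$ is naturally equivalent to $\tau_{\ge0}N$. Indeed, both are product preserving functors of $N$ with underlying space $\Omega^\infty N$, and a product preserving functor from an additive $\infty$-category to spaces lifts uniquely to connective spectra. The zero section therefore gives a splitting
\begin{equation}\label{eq:split}
\Phi(A\oplus N)\simeq\Phi(A)\times\tau_{\ge0}N,
\end{equation}
natural in $A$ and $N$. We let $\lambda_D\colon\Phi(A)\to N$ be the second component of $\Phi(D)$. If $A=M(X)$, we call $[D]=\lambda_D\tau\in[X,N]$ the \emph{class} of $D$. It is natural in $X$ and in $N$.

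Part (i) of the next lemma is the computation of the cotangent complex of a Thom spectrum due to Basterra and Mandell \cite{BM}, see also \cite{RS}.

\begin{lemma}\label{lem:der}
\begin{enumerate}[\upshape(i)]
\item The assignment $D\mapsto[D]$ is a bijection from homotopy classes of derivations $M(X)\to N$ to $[X,N]$. It takes the zero derivation to zero.
\item For any derivation $D\colon A\to N$ and $i>0$, the composite of $\pi_iA\to\pi_i\Phi(A)$ with $(\lambda_D)_*$ is $D_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Derivations on $M(X)$ correspond to lifts of $\tau$ to $\Phi(M(X)\oplus N)$, so (i) follows from \eqref{eq:split}. Part (ii) is the naturality of \eqref{eq:exact} for the ring map $A\to A\oplus N$.
\end{proof}

\subsection{Two characteristic derivations}
We write $H=H\mF_2$ and $A_m=H\oplus\Sigma^mH$. Put $\Lambda_1=\mF_2$ and $\Lambda_2=\mZ$. Recall that the maps in the Postnikov tower of a connective commutative algebra are square-zero extensions, as are ordinary square-zero extensions of discrete rings \cite[Theorem~7.4.1.26 and Corollary~7.4.1.28]{HA}. Hence for $d=1,2$ there is a derivation
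\[
\partial_d\colon H\Lambda_d\to A_d
\]
whose pullback against the zero section $H\to A_d$ is $H\mZ/4$ for $d=1$ and $\tau_{\le1}\mS$ for $d=2$.

Let $X$ be a $d$-connective spectrum over $\pic(\mS)$. Then $M(X)$ is connective and $\pi_0M(X)$ is $\mZ$ or $\mZ/2$, the former if $d=2$. So the spaces of ring maps from $M(X)$ to $H\Lambda_d$ and to $H$ are contractible. We have $\pi_d\pic(\mS)=\mZ/2$, and we let $\omega_d\in H^d(X;\mF_2)$ be the pullback of the fundamental class of $\tau_{\ge d}\pic(\mS)$.

\begin{lemma}\label{lem:omega}
The restriction of $\partial_d$ to $M(X)$ has class $\omega_d$.
\end{lemma}
\begin{proof}
By naturality we may take $X=\tau_{\ge d}\pic(\mS)$, and then it suffices to see that the class is not zero. If it were zero, $X$ would be orientable with respect to $H\mZ/4$ or $\tau_{\le1}\mS$, respectively. But the map from $X$ to the Picard spectrum of this ring is nonzero on $\pi_d$, because $-1\neq1$ in $\mZ/4$ and $\eta\ne0$ in $\pi_1\mS$.
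\end{proof}

\section{Ring spectra with two homotopy groups}\label{sec:two}
We now construct commutative ring spectra for which orientability is governed by a single Steenrod square. Operations on derivations are familiar from topological Andr\'e--Quillen cohomology \cite{Ba,La}. What we need is their effect on units. Note that $\gl H\simeq0$ and $\gl A_m\simeq\Sigma^mH$.

\begin{lemma}\label{lem:Sq}
For $k>d\ge1$ there is a map of augmented commutative $H$-algebras $\kappa\colon A_d\to A_{d+k}$ that induces $\Sq^k\colon\Sigma^dH\to\Sigma^{d+k}H$ on $\gl$.
\end{lemma}
\begin{proof}
Put $m=k-1$, and let $C$ be the $2m$-truncation of the free commutative $H$-algebra on a class $x$ of degree $m$. Then $\pi_*C=\mF_2[x]/(x^3)$ and $\tau_{\le2m-1}C\simeq A_m$. The last stage of the Postnikov tower exhibits $C$ as the pullback of a map of augmented $H$-algebras $A_m\to A_{2m+1}$ against the zero section. On units we obtain a fiber sequence
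\[
\gl C\to\Sigma^mH\xr{\ \theta\ }\Sigma^{2m+1}H .
\]
Since $C$ is an $H$-module, the space $\mathrm{GL}_1C\simeq\Omega^\infty\tau_{\ge1}C$ is a product of Eilenberg--Mac Lane spaces. Hence $\theta$ vanishes on the fundamental class of $K(\mF_2,m)$. The only admissible monomial of degree $m+1$ and excess greater than $m$ is $\Sq^{m+1}$, so $\theta$ is $0$ or $\Sq^{m+1}$.

If $\theta$ were zero, a section $\Sigma^mH\to\gl C$ would give an algebra map $H\wedge K(\mF_2,m)_+\to C$ taking the fundamental homology class to $x$. This is impossible: the class has square zero in the Pontryagin ring, as does any element of positive degree in the homotopy of a simplicial commutative $\mF_2$-algebra, whereas $x^2\ne0$. Thus $\theta=\Sq^k$.

Now loop the map $A_m\to A_{2m+1}$ a total of $m-d$ times in augmented $H$-algebras. Since $\Omega A_r\simeq A_{r-1}$ and $\gl$ preserves limits, this gives $\kappa$.
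\end{proof}

\begin{definition}
For $d\in\{1,2\}$ and $k>d$, let $R_{d,k}$ be the pullback of the diagram of commutative ring spectra
\[
H\Lambda_d\xr{\ \kappa\partial_d\ }A_{d+k}\longleftarrow H .
\]
Its nonzero homotopy groups are $\pi_0=\Lambda_d$ and $\pi_{d+k-1}=\mZ/2$.
\end{definition}

\begin{proposition}\label{prop:Rdk}
A $d$-connective spectrum $X$ over $\pic(\mS)$ is $R_{d,k}$-orientable if and only if $\Sq^k\omega_d=0$ in $H^{d+k}(X;\mF_2)$.
\end{proposition}
\begin{proof}
The spaces of ring maps from $M(X)$ to $H\Lambda_d$ and to $H$ are contractible. So a ring map $M(X)\to R_{d,k}$ exists if and only if the derivation $\kappa\partial_d$ is zero on $M(X)$. Since $\kappa$ is a map over and under $H$, it induces $\mathrm{id}\times\Sq^k$ under the splittings \eqref{eq:split}. By Lemma~\ref{lem:omega} the class of this derivation is $\Sq^k\omega_d$, and Lemma~\ref{lem:der}(i) applies.
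\end{proof}

\begin{proposition}\label{prop:loss}
Let $d=1$ and $W=BO\times\mZ$, or let $d=2$ and let $W$ be $BSO\times2\mZ$ or $BU\times\mZ$. For every finite $n>d$, the ring spectrum $R_{d,n+d+1}$ satisfies $\Or n$ but not $\Th n$.
\end{proposition}
\begin{proof}
Put $k=n+d+1$. The class $\omega_d$ of $\Sigma^{-n}\Sigma^\infty B^nW_{\{0\}}$ is a class of degree $n+d$ in the cohomology of the space $B^nW_{\{0\}}$. It is annihilated by $\Sq^k$, so $\Or n$ holds.

Condition $\Th n$ for $BSO\times2\mZ$ implies $\Th n$ for $BU\times\mZ$, so we may assume that $w$ is $\ko$ or $\ku$. The $J$-homomorphism is surjective on $\pi_d$, so $\omega_d$ is the nonzero class in $H^d(w_0;\mF_2)$. Its pullback to $\Sigma^{-1}H\Gamma$ is the mod $2$ reduction of the first $k$-invariant of $w$. This is $\Sq^2$ for $\ko$ and $\Sq^3$ for $\ku$, that is, $\Sq^{d+1}$ in both cases.

If $\Th n$ held, then $\Sq^k\omega_d$ would vanish on the spectrum $Y_n$ of Lemma~\ref{lem:Y}, and hence on $\Sigma^{-n-1}\Sigma^\infty K(\Gamma,n)$. Writing $\iota_n$ for the fundamental class, we would have
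\[
0=\Sq^{n+d+1}\Sq^{d+1}\iota_n=(\Sq^{d+1}\iota_n)^2\quad\text{in }H^*(K(\mZ,n);\mF_2).
\]
But this ring is polynomial, and $\Sq^{d+1}\iota_n\ne0$ for $n\ge d+1$.
\end{proof}

Lemma~\ref{lem:section} and Proposition~\ref{prop:loss} prove Theorem~\ref{thm:A}(ii). Taking $d=2$ and $n=4$ proves Theorem~\ref{thm:C}(i) with $R=R_{2,7}$. We also see that every degree of coherence occurs.

\begin{corollary}\label{cor:strict}
Let $W=BU\times\mZ$. The ring spectrum $R_{2,4}$ satisfies $\Or1$ and $\Th1$, but neither $\Or2$ nor $\Th2$. For $n\ge2$, the ring spectrum $R_{2,n+4}$ satisfies $\Or{n+1}$ and $\Th n$, but neither $\Or{n+2}$ nor $\Th{n+1}$.
\end{corollary}
\begin{proof}
The class $\omega_2$ corresponds to a class of degree $3$ on $B(BU)=SU$, which is annihilated by $\Sq^4$. On $B^2BU=BSU$ it corresponds to $c_2$, and $\Sq^4c_2=c_2^2\neq0$. So $R_{2,4}$ satisfies $\Or1$ but not $\Or2$. The remaining claims follow from Lemma~\ref{lem:section}, Proposition~\ref{prop:loss} and Theorem~\ref{thm:A}(i).
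\end{proof}

\section{Thom spectra over Wilson spaces}\label{sec:wilson}
In this section again $W=BU\times\mZ$. The Conner--Floyd orientation $\gamma\colon\MU\to\ku$ is surjective on homotopy groups and bijective on $\pi_0$ and $\pi_2$. We use $\gamma$ and $\Sigma^2\gamma\colon\Sigma^2\MU\to\bu$ to regard $\MU$ and $\Sigma^2\MU$ as spectra over $\pic(\mS)$. Following \cite{HRW,QZ}, we put
\[
\MW=M(\Sigma^2\MU),\qquad\MWP=M(\MU).
\]
There are ring maps $\MW\to M(\bu)=\MU$ and $\MWP\to M(\ku)=\MUP$.

We recall why these spectra are even. The fiber of $\gamma$ is even, so $\ul\MU_4\to\ul\ku_4$ has a section by the parity argument. Looping it gives $E_2$ ring maps $\MU\to\MW$ and $\MU\to\MUP\to\MWP$. Hence $\MW$ and $\MWP$ are retracts of their smash products with $\MU$. By Wilson's theorem \cite{Wi}, the integral homology of $\ul\MU_{2i}$ is free and concentrated in even degrees. The Thom isomorphism now shows that these smash products have even, torsion free homotopy groups. Finally, the point of $\ul\MU_0$ given by the unit $\mS\to\MU$ has Thom spectrum $S^2$ and defines a unit $t\in\pi_2\MWP$.

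\subsection{The even case}
Because $\Sigma^2\MU$ has only even cells, derivations on $\MW$ can be lifted from ordinary cohomology to complex cobordism. This gives an obstruction at every prime.

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
Put $q=2p-2$. The square-zero extension $\tau_{\le q-1}\mS_{(p)}\to H\mZ_{(p)}$ is classified by a derivation $\partial\colon H\mZ_{(p)}\to\Sigma^qH\mF_p$. For a $2$-connective spectrum $X$ over $\bu$, let $\omega\in H^q(X;\mF_p)$ be the class of the restriction of $\partial$ along the unique ring map $M(X)\to H\mZ_{(p)}$. The $J$-homomorphism takes a generator of $\pi_q\bu$ to a generator of $\pi_{q-1}\mS_{(p)}=\mZ/p$. As in Lemma~\ref{lem:omega}, it follows that $\omega$ is nonzero on this generator $\Sigma^q\mS\to\bu$.

After localization at $p$, the map $\Sigma^{-1}H\Gamma\to\bu$ factors through $\tau_{\ge q}\ell$, where $\ell$ is the Adams summand of $\ku_{(p)}$. The first $k$-invariant of $\ell$ reduces to a unit multiple of the Milnor operation $Q_1$. So $\omega$ pulls back to a unit multiple of $Q_1\iota_4$ on $\Sigma^{-5}\Sigma^\infty K(\Gamma,4)$.

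On $\Sigma^2\MU$ the class $\omega$ lifts to $\MU_{(p)}$-cohomology. By Lemma~\ref{lem:der}(i), the restriction of $\partial$ to $\MW$ lifts to a derivation with values in $\Sigma^q\MU_{(p)}$. Since the modules are $p$-local, the same holds for its restriction to $\MW_{(p)}$.

Suppose that $\MW_{(p)}$ satisfies $\Th4$. Lemma~\ref{lem:Y} gives a ring map $M(Y_4)\to\MW_{(p)}$, which necessarily lies over $H\mZ_{(p)}$. Restricting the lifted derivation along it, we see that $\omega\in H^q(Y_4;\mF_p)$ lifts to $\MU_{(p)}$-cohomology. It is then annihilated by $Q_2$, so $Q_2Q_1\iota_4=0$ in $H^*(K(\mZ,4);\mF_p)$.

This is false. Let $u_1,u_2,u_3$ be the standard basis of $H^1((B\mZ/p)^3;\mF_p)$ and put $x_i=Q_0u_i$. The integral Bockstein of $u_1u_2u_3$ is a map to $K(\mZ,4)$, and it pulls $Q_2Q_1\iota_4$ back to
\[
Q_2Q_1Q_0(u_1u_2u_3)=\pm\det\big(x_i^{p^j}\big)_{1\le i\le3,\ 0\le j\le2}\ne0 .
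\]
So $\Th4$ fails, and $\Or5$ fails by Theorem~\ref{thm:A}(i).
\end{proof}

\subsection{The periodic case}
The preceding argument does not apply to $\MWP$, which has no ring map to an Eilenberg--Mac Lane spectrum of a nonzero ring. We shall instead show that an $E_7$ orientation would produce an additive operation from connective $K$-theory to cobordism whose degree is $2$ modulo $4$. Proposition~\ref{prop:div} excludes such an operation.

Write $E=\MWP$, and let $E_0=M(\tau_{\ge2}\MU)$ be its degree zero part. Then $\pi_*E=(\pi_*E_0)[t^{\pm1}]$ and $\pi_*\MUP=(\pi_*\MU)[t^{\pm1}]$, and the ring map $E\to\MUP$ restricts to $E_0\to\MU$. Let $\mathrm{pr}\colon\MUP\to\MU$ be the projection onto the summand of degree zero.

The Hurewicz map $\pi_2\MU\to H_2(\MU;\mZ)$ is multiplication by $\pm2$ on $\mZ$, and every integral cohomology class of $\MU$ lifts to cobordism. So we can choose a map of spectra $c\colon\MU\to\Sigma^2\MU$ and a generator $v\in\pi_2\MU$ with $c_*(v)=2\in\pi_0\MU$. Let
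\[
D\colon E=M(\MU)\to\Sigma^2\MUP
\]
be the derivation whose class is the composite of $c$ with the inclusion $\Sigma^2\MU\to\Sigma^2\MUP$.

\begin{lemma}\label{lem:four}
For every $u\in\pi_2E$, the integer $\mathrm{pr}_*D_*(u)\in\pi_0\MU$ is divisible by $4$.
\end{lemma}
\begin{proof}
The element $t$ comes from $M(\mS)$, where $\mS$ maps to $\MU$ by the unit. The restriction of $D$ to $M(\mS)$ is zero, because its class factors through $\pi_0\Sigma^2\MU=0$. Hence $D_*(t)=0$.

The restriction of $D$ to $E_0$ factors through the derivation $D^0\colon E_0\to\Sigma^2\MU$ whose class is the restriction of $c$. Write $u=\sum_kt^ku_k$ with $u_k\in\pi_{2-2k}E_0$. By the Leibniz rule $D_*(u)=\sum_kt^kD^0_*(u_k)$, so that $\mathrm{pr}_*D_*(u)=D^0_*(u_0)$.

We may compute this integer after composing $D^0$ with $\Sigma^2\MU\to\Sigma^2H\mZ$. The class of the composite is $2\iota$, where $\iota$ is the generator of $H^2(\tau_{\ge2}\MU;\mZ)$ dual to $v$. So $D^0_*(u_0)=2D'_*(u_0)$, where $D'\colon E_0\to\Sigma^2H\mZ$ is the derivation of class $\iota$. The mod $2$ reduction of $\iota$ is $\omega_2$. By Lemmas~\ref{lem:der}(i) and~\ref{lem:omega}, the mod $2$ reduction of $D'$ is restricted from $H\mZ$, and it therefore vanishes on $\pi_2E_0$. Thus $D'_*(u_0)$ is even.
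\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(iii)]
Suppose that there is an $E_7$ map $\MU\to E$. Since $B^7BU=\ul\ku_9$, the spectrum $X=\Sigma^{-7}\Sigma^\infty\ul\ku_9$ is then $E$-orientable. So there is a map $\sigma\colon X\to\Phi(E)$ over $\pic(\mS)$. Consider the composite
\[
y\colon X\xr{\ \sigma\ }\Phi(E)\xr{\ \lambda_D\ }\Sigma^2\MUP\xr{\ \mathrm{pr}\ }\Sigma^2\MU .
\]
Let $b\in\pi_2X\cong\pi_2\bu$ be the generator with the same image as $v$ in $\pi_2\ku$, and let $\tau\colon\MU\to\Phi(E)$ be the tautological map. The elements $\sigma_*(b)$ and $\tau_*(v)$ have the same image in $\pi_2\pic(\mS)$. By \eqref{eq:exact} they differ by the image of some $u\in\pi_2E$. Lemmas~\ref{lem:der}(ii) and~\ref{lem:four} give
\[
y_*(b)=c_*(v)+\mathrm{pr}_*D_*(u)\equiv2\pmod4 .
\]
The adjoint of $y$ is a based map $\ul\ku_9\to\ul\MU_9$. Its loop map is an H-map $\ul\ku_8\to\ul\MU_8$ whose degree on $\pi_8$ is $2$ modulo $4$. This contradicts Proposition~\ref{prop:div}.
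\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The lower bounds are Proposition~\ref{prop:positive}. By Corollary~\ref{cor:strict}, the ring spectrum $R_{2,4}$ is complex orientable and satisfies neither $\Th2$ nor $\Or2$. The even ring spectrum $R_{2,7}$ satisfies neither $\Th4$ nor $\Or5$. The even periodic ring spectrum $\MWP$ does not satisfy $\Or7$, and hence does not satisfy $\Th7$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:C}(ii), the second row of the table is unchanged if one only considers $p$-local ring spectra, for any prime $p$. The obstructions for the first and third rows are $2$-primary, and we make no claim about the optimal values in those rows after inverting $2$.
\end{remark}

\appendix
\section{Additive operations from connective $K$-theory to cobordism}\label{app}
Here we prove the divisibility statement used above. We describe an operation by its value on a product of projective spaces, an additive version of the cocycles of Ando--Hopkins--Strickland \cite{AHS}. The statement was suggested by the computations of Ravenel--Wilson--Yagita \cite{RWY}, but the proof does not depend on them.

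\begin{proposition}\label{prop:div}
For every H-map $\theta\colon\ul\ku_8\to\ul\MU_8$, the induced map of infinite cyclic groups $\pi_8$ has degree divisible by $4$.
\end{proposition}

Let $F$ be a formal group law and $f$ a power series without constant term. We write $x_S$ for the formal sum of the variables $x_i$ with $i\in S$ and put
\[
\Delta^rf(x_1,\dots,x_r)=\sum_{S\subseteq\{1,\dots,r\}}(-1)^{r-|S|}f(x_S).
\]
This series is symmetric and divisible by each variable, and
\begin{equation}\label{eq:delta}
\Delta^{r+1}f(x,y,\dots)=\Delta^rf(F(x,y),\dots)-\Delta^rf(x,\dots)-\Delta^rf(y,\dots).
\end{equation}
If $l$ is the logarithm of $F$, then $\Delta^r(l^r)=r!\,l(x_1)\cdots l(x_r)$.

In the next lemma $F$ is the Honda law of height three over the $2$-adic integers $\mZ_2$, see \cite{Haz}. Its logarithm is $l(x)=\sum_{i\ge0}2^{-i}x^{8^i}$, and its $2$-series is $x^8$ modulo $2$. We call a series \emph{integral} if its coefficients lie in $\mZ_2$.

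\begin{lemma}\label{lem:descent}
Let $f\in x\mQ_2[[x]]$ and $r\ge2$. If $\Delta^{r+1}f$ is integral, then $\Delta^r(f-al^r)$ is integral for some $a\in\mQ_2$.
\end{lemma}
\begin{proof}
For a $\mZ_2$-module $N$, call $g=\sum_{i\ge1}g_ix^i\in N[[x]]$ \emph{additive} if $g(F(x,y))=g(x)+g(y)$. Each coefficient of this equation is a finite linear relation among the $g_i$. Let $U$ be the $\mZ_2$-module with these generators and relations. Additive series correspond to homomorphisms $U\to N$. Likewise, series in $r$ variables that are divisible by, and additive in, each variable correspond to homomorphisms $U^{\otimes r}\to N$.

An additive series over $\mF_2$ satisfies $g(x^8)=2g(x)=0$ and so vanishes. Hence $U=2U$, that is, $U$ is divisible. The additive series over $\mQ_2$ are the multiples of $l$. It follows that $U$ is the sum of $\mQ_2$ and a divisible torsion module, with $l$ corresponding to the projection onto $\mQ_2$. The tensor product of a divisible module and a torsion module is zero. Since $r\ge2$, the series $l(x_1)\cdots l(x_r)$ therefore defines an isomorphism $U^{\otimes r}\cong\mQ_2$.

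By \eqref{eq:delta} and the hypothesis, the image of $\Delta^rf$ in $(\mQ_2/\mZ_2)[[x_1,\dots,x_r]]$ is additive in each variable. It corresponds to a homomorphism $\mQ_2\to\mQ_2/\mZ_2$, and every such homomorphism is multiplication by some $a'\in\mQ_2$. So $\Delta^rf-a'\,l(x_1)\cdots l(x_r)$ is integral, and we take $a=a'/r!$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:div}]
The Chern--Dold character of $\theta\in\MU^8(\ul\ku_8)$ has components in the groups $H^{2j}(\ul\ku_8;\pi_{2j-8}\MU\otimes\mQ)$. They are primitive because $\theta$ is an H-map. The rational cohomology of $\ul\ku_8$ is polynomial on the primitive classes $\mathrm{ch}_j$ with $j\ge4$. So the character of $\theta$ is $\sum_{j\ge4}a_j\,\mathrm{ch}_j$ with $a_j\in\pi_{2j-8}\MU\otimes\mQ$, and $a_4\in\mZ$ is the degree in question up to sign.

Evaluate $\theta$ on the product of the four orientation classes in $\ku^8((\CP)^4)$. This class has Chern character $\prod_i(e^{z_i}-1)$, where the $z_i$ are the ordinary first Chern classes. We have $z_i=\log(x_i)$, where the $x_i$ are the first Chern classes in cobordism and $\log$ is the logarithm of the formal group law of $\MU$. The value of $\theta$ is therefore
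\[
\sum_{j\ge4}a_j\sum_{S}(-1)^{4-|S|}\frac{\log(x_S)^j}{j!}=\Delta^4f,\qquad\text{where }f(x)=\sum_{j\ge4}a_j\frac{\log(x)^j}{j!}.
\]
In particular, $\Delta^4f$ has coefficients in $\pi_*\MU$.

Now apply the ring homomorphism $\pi_*\MU\to\mZ_2$ that classifies the Honda law. We obtain a series $f=a_4x^4/24+\cdots$ in $\mQ_2[[x]]$ for which $\Delta^4f$ is integral. Two applications of Lemma~\ref{lem:descent} give $a,b\in\mQ_2$ such that $\Delta^2g$ is integral for $g=f-al^3-bl^2$. The series $l(x)$ and $F(x,y)$ agree with $x$ and $x+y$ in degrees less than $8$. Hence the coefficient of $x^4$ in $g$ is still $a_4/24$, and the part of $\Delta^2g$ of degree $4$ is
\[
\frac{a_4}{24}\big((x+y)^4-x^4-y^4\big).
\]
The coefficient of $x^2y^2$ is $a_4/4$. It lies in $\mZ_2$, so $4$ divides $a_4$.
\end{proof}

\begin{thebibliography}{RWY}
\bibitem[AB]{AB} O. Antol\'in-Camarena and T. Barthel, \emph{A simple universal property of Thom ring spectra}, J. Topol. 12 (2019).
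\bibitem[ABG]{ABG} M. Ando, A. J. Blumberg and D. Gepner, \emph{Parametrized spectra, multiplicative Thom spectra and the twisted Umkehr map}, Geom. Topol. 22 (2018).
\bibitem[AHS]{AHS} M. Ando, M. J. Hopkins and N. P. Strickland, \emph{Elliptic spectra, the Witten genus and the theorem of the cube}, Invent. Math. 146 (2001).
\bibitem[Ba]{Ba} M. Basterra, \emph{Andr\'e--Quillen cohomology of commutative $S$-algebras}, J. Pure Appl. Algebra 144 (1999).
\bibitem[BM]{BM} M. Basterra and M. A. Mandell, \emph{Homology and cohomology of $E_\infty$ ring spectra}, Math. Z. 249 (2005).
\bibitem[Be]{Be} J. Beardsley, \emph{Relative Thom spectra via operadic Kan extensions}, Algebr. Geom. Topol. 17 (2017).
\bibitem[CL]{CL} S. Carmeli and K. Luecke, \emph{Tate-valued characteristic classes II: Applications}, arXiv:2510.01488.
\bibitem[CM]{CM} S. G. Chadwick and M. A. Mandell, \emph{$E_n$ genera}, Geom. Topol. 19 (2015), 3193--3232.
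\bibitem[HRW]{HRW} J. Hahn, A. Raksit and D. Wilson, \emph{A motivic filtration on the topological cyclic homology of commutative ring spectra}, arXiv:2206.11208.
\bibitem[HY]{HY} J. Hahn and A. Yuan, \emph{Exotic multiplications on periodic complex bordism}, J. Topol. 13 (2020).
\bibitem[Haz]{Haz} M. Hazewinkel, \emph{Formal groups and applications}, Academic Press, 1978.
\bibitem[JN]{JN} N. Johnson and J. Noel, \emph{For complex orientations preserving power operations, $p$-typicality is atypical}, Topology Appl. 157 (2010).
\bibitem[La]{La} A. Lazarev, \emph{Cohomology theories for highly structured ring spectra}, in: Structured ring spectra, London Math. Soc. Lecture Note Ser. 315, 2004.
\bibitem[LMS]{LMS} L. G. Lewis, J. P. May and M. Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.
\bibitem[Lu]{HA} J. Lurie, \emph{Higher algebra}, 2017.
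\bibitem[Mi]{Mi} H. Miller, \emph{Stable splittings of Stiefel manifolds}, Topology 24 (1985).
\bibitem[QZ]{QZ} R. Quinn and Q. Zhu, \emph{Structured Real Snaith equivalences}, arXiv:2606.23309.
\bibitem[RS]{RS} N. Rasekh and B. Stonek, \emph{The cotangent complex and Thom spectra}, arXiv:2005.01382.
\bibitem[RWY]{RWY} D. C. Ravenel, W. S. Wilson and N. Yagita, \emph{Brown--Peterson cohomology from Morava $K$-theory}, $K$-Theory 15 (1998).
\bibitem[SS]{SS} S. Sagave and C. Schlichtkrull, \emph{Virtual vector bundles and graded Thom spectra}, Math. Z. 292 (2019).
\bibitem[Si]{Si} W. M. Singer, \emph{Connective fiberings over $BU$ and $U$}, Topology 7 (1968).
\bibitem[Su]{Su} E. Sukarto, \emph{Highly structured complex orientations are atypically $p$-typical}, arXiv:2612.10553.
\bibitem[Wi]{Wi} W. S. Wilson, \emph{The $\Omega$-spectrum for Brown--Peterson cohomology. I}, Comment. Math. Helv. 48 (1973).
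\end{thebibliography}

\end{document}
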